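\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Stable Inference for Translation Invariant Hamiltonians\\ from a Single Eigenstate}
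\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local quantum Hamiltonian is a null vector of the covariance matrix of local observables in each of its eigenstates. Whether it can be stably recovered from one eigenstate of a large system depends on the spectral gap of that matrix. This paper bounds the gap for translation invariant, finite range qubit Hamiltonians in any dimension, without assuming eigenstate thermalization. Under an algebraic condition, which we verify for almost every Hamiltonian of a given range and for explicit models, the gap is proportional to the volume for most eigenstates at any nonzero temperature. The result holds at phase transitions, and also in the middle of the spectrum, where the thermal state is independent of the Hamiltonian. We then give a two-step estimator based on single-qubit measurements. It needs no knowledge of the temperature and recovers the Hamiltonian up to scale, with error $\varepsilon$, from $O(\varepsilon^{-2})$ copies of one typical eigenstate, uniformly in the system size.
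\end{abstract}

\bigskip
\hspace{0.3cm}\emph{Keywords}: Hamiltonian learning, eigenstates, identifiability, correlation matrix,

\hspace{2.2cm}moment conditions.

\section{Introduction}\label{sec:intro}
Inferring the Hamiltonian of a many-body system from measurements is a basic step in the validation of quantum devices. If the system is in a Gibbs state, provably efficient methods are available. See, for example, \cite{AAKS}, \cite{BLMT} and \cite{CAN}, and see \cite{Berg} and \cite{WYC} for extensions to thermally metastable states. An isolated system, however, need not be thermal. Any mixture of its eigenstates is stationary, and the extreme case is a single eigenstate.

\cite{GG} asked whether a single highly excited eigenstate encodes the full Hamiltonian, and argued that it does if a strong form of the eigenstate thermalization hypothesis (ETH) is granted. \cite{QR}, \cite{CC} and \cite{GST} proposed concrete reconstructions. The method of the first two papers is to search the local operators for the one whose variance vanishes in the given state. Its sensitivity to error is governed by the gap above zero in the spectrum of a covariance matrix. The gap has been computed numerically in many models. To our knowledge it has not been bounded from below for the excited states of general large systems, so it has remained open whether one such state determines the Hamiltonian in a stable way.

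This paper solves the problem for typical eigenstates of translation invariant systems, which is the setting of \cite{GG}. We show that the gap is extensive and that the number of copies needed for estimation does not grow with the system. The remainder of this section sets up the model and compares our results with earlier work.

\subsection{Translation Invariant Spin Systems}
Place a qubit at each site of $\Z^d$, $d\ge1$. A Pauli string $P$ is a tensor product of the matrices $\sigma^1,\sigma^2,\sigma^3$ over a finite nonempty set of sites, called its support. Let $P_x$ be its translate by $x$ and let $\overline P=\sum_xP_x$ be the formal sum of all translates. We denote by $\cL$ the real linear span of these sums, with the inner product $(\cdot,\cdot)$ in which distinct $\overline P$ are orthonormal, and with norm $|\cdot|$. By linearity, $\overline b\in\cL$ is defined for every traceless Hermitian local operator $b$. The formal commutator $\{A,B\}=i[A,B]$ is given on $\cL$ by $\{\overline P,\overline Q\}=\sum_x\overline{i[P,Q_x]}$.

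The physical system is the torus $\Lambda=(\Z/L\Z)^d$, with $n=L^d$ qubits. Summing the translates over $\Lambda$ turns $A\in\cL$ into a Hermitian matrix, which we also call $A$. For $A,B$ in a fixed finite dimensional subspace of $\cL$ and large $L$, the matrix of $\{A,B\}$ is $i[A,B]$, and
\begin{equation}\label{eq:torus}
\tr A=0,\qquad 2^{-n}\tr(AB)=n(A,B),\qquad \|A\|\le Cn|A|.
\end{equation}

A model is a space $V$ spanned by $m\ge2$ distinct sums $A_1=\overline{P_1},\dots,A_m=\overline{P_m}$. The unknown Hamiltonian is $H=\sum_a\theta_aA_a$. Multiplying $H$ by a nonzero constant does not change its eigenvectors, so we fix $|\theta|=1$ and seek $\theta$ up to sign. Put
\[
\cD A=\{H,A\},\qquad \cS=\{A\in V:\ |A|=1,\ (A,H)=0\}.
\]
By \eqref{eq:torus}, $\cD$ is antisymmetric on $\cL$. We work with the following two conditions.

\begin{assumption}\label{as:1}
$\cD A\ne0$ for every $A\in V\setminus\R H$.
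\end{assumption}

\begin{assumption}\label{as:2}
$A,\cD A,\cD^2A,\dots$ are linearly independent for every $A\in V\setminus\R H$.
\end{assumption}

Assumption \ref{as:1} says that the model contains no second conserved quantity. Assumption \ref{as:2} implies Assumption \ref{as:1}. Both allow conserved quantities outside $V$, so integrable systems are not excluded. Theorem \ref{thm:generic} shows that both hold for almost every $\theta$ in the usual models.

Let $(\psi_k)$ be \emph{any} orthonormal eigenbasis of $H$ on $\Lambda$, with eigenvalues $E_k$. Under $\PP_\beta$, the eigenstate $\psi$ equals $\psi_k$ with probability $p_k=e^{-\beta E_k}/Z_\beta$, where $Z_\beta=\tr e^{-\beta H}$. In particular, $\PP_0$ is the uniform distribution on all $2^n$ basis vectors. The weights only serve to say what ``most eigenstates'' means: $\psi$ is drawn once, and all data come from that one vector. We write $\av{B}_\psi=\av{\psi,B\psi}$ and $\av B_\beta=\EE_\beta\av B_\psi$, so that $\av\cdot_\beta$ is the Gibbs state.

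The covariance matrix per site and its gap are
\begin{equation}\label{eq:gap}
\Gamma_{ab}=\frac1n\Big(\operatorname{Re}\av{A_aA_b}_\psi-\av{A_a}_\psi\av{A_b}_\psi\Big),\qquad
\gamma(\psi)=\min_{A\in\cS}\frac{\Var_\psi(A)}n .
\end{equation}
Here $\Gamma$ is the zero momentum block of the correlation matrix of \cite{QR}. It is positive semidefinite and $\Gamma\theta=0$, so $\gamma$ is its second smallest eigenvalue. Every $H'\in V$ satisfies
\begin{equation}\label{eq:stable}
\gamma(\psi)\operatorname{dist}(H',\R H)^2\le \Var_\psi(H')/n .
\end{equation}

\subsection{Issues and Related Literature}
The first issue is the difference between uniqueness and stability. \cite{QR} prove that, on a given finite lattice, if one nondegenerate Hamiltonian is determined by its $k$-th eigenstate then almost every Hamiltonian is, and they find such examples numerically for up to twelve qubits. The argument uses analyticity and gives no bound on $\gamma$ as $n$ grows. Recent numerical work uses the robustness of the reconstruction as a probe of ergodicity (\citealp{GKYC}), or reports that learning deteriorates towards the middle of the spectrum (\citealp{KPH}). Rigorous gap estimates are obtained by \cite{CCH}, but in a different access model, where the learner applies $e^{-iHt}$ to product states.

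The second issue is that thermal information is not enough. Weak forms of ETH are theorems for translation invariant systems (\citealp{BKL,Mori}). They compare spatial averages in most eigenstates with their thermal values. At a fixed $\beta\ne0$ this suggests treating the eigenstate as an approximate Gibbs state, with an accuracy limited by the quality of the approximation. At $\beta=0$, which describes the great majority of eigenstates, the Gibbs state is the same for all Hamiltonians. The local method of \cite{BAL} meets the same obstacle. It uses the constraints $\av{[H,B]}_\psi=0$, whose classical counterparts are the stationarity moment conditions of \cite{HS}. Its conditioning was studied numerically and was seen to degrade as the temperature rises. In the middle of the spectrum one needs a \emph{lower} bound on fluctuations within an individual eigenstate. Moreover, the observable that minimizes \eqref{eq:gap} depends on the eigenstate, so a bound on the average variance of each fixed observable does not suffice.

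Our results go beyond these works in three respects.
\begin{itemize}
\item[(1)] We prove that $\gamma$ is bounded below independently of $n$ for most eigenstates, uniformly for $\beta$ in any bounded interval. No ETH, nondegeneracy of the spectrum or uniqueness of the equilibrium state is assumed.
\item[(2)] For $\beta\neq0$ we show that Assumption \ref{as:1} is the exact criterion. We also exhibit a fixed finite set of constraints for which the method of \cite{BAL} is well conditioned outside an exponentially unlikely set of eigenstates.
\item[(3)] We obtain an estimator whose sample size does not depend on $n$, including at $\beta=0$.
\end{itemize}

The argument at small $\beta$ runs as follows. If $A$ has small variance in $\psi$, then by interpolation the time derivatives $\cD A,\dots,\cD^rA$ all nearly annihilate $\psi$. A small ball inequality for noncommuting observables bounds the probability of this event by an $r$-th power. Since $r$ can be taken much larger than $m$, the bound survives a union over $A$.

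Several tools are borrowed. The cluster expansion is that of \cite{KP}, used for quantum generating functions as in \cite{NR} and \cite{WA}. The exponential estimate at $\beta\ne0$ is a variant of the weak ETH of \cite{Mori}, arranged to allow coexisting phases. The proof of Lemma \ref{lem:sum} uses a thermal inequality of the type found in \cite{Harris}. To verify Assumption \ref{as:2} we follow the longest strings in a commutator, as \cite{Shi} and \cite{Hok} do in proofs of nonintegrability. The measurements are the randomized Pauli measurements of \cite{HKP}.

\subsection{Organization of the Paper}
Section \ref{sec:id} states the bounds on the gap and a criterion for the assumptions. Section \ref{sec:est} describes the estimator, and Section \ref{sec:rates} derives its rates of convergence. Examples are given in Section \ref{sec:ex} and concluding remarks in Section \ref{sec:con}. The results of Section \ref{sec:id} are proved in the appendix.

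Throughout, $C$ and $c$ are positive constants that may change from line to line. They may depend on $d$, $V$, $H$ and the quantities fixed at the start of a statement. They do not depend on $L$, on the eigenbasis, on the sample size, or on $\beta$ within the stated range. The side $L$ is always assumed to exceed a constant of the same kind.

\section{Identifiability from a Single Eigenstate}\label{sec:id}
Some restriction on $H$ is unavoidable, as the next example shows.

\begin{example}\label{ex:fail}
Suppose that Assumption \ref{as:1} fails, as it does for the Ising chain $H=\overline{\sigma^3_0\sigma^3_1}$ when $\overline{\sigma^3_0}\in V$. Then some $A\in\cS$ commutes with $H$. In a common eigenbasis of $A$ and $H$, every vector has $\gamma=0$.
\end{example}

Our main result is the following.

\begin{thm}\label{thm:main}
Let Assumption \ref{as:2} hold and fix $\beta_1<\infty$. For all $|\beta|\le\beta_1$ and $g>0$,
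\[
\PP_\beta\big(\gamma(\psi)\le g\big)\le C\big(g+n^{-2/3}\big).
\]
\end{thm}

Thus, for every $\delta>0$ and large $n$, eigenstates of total weight $1-\delta$ satisfy $\Var_\psi(A)\ge c\delta n$ for all $A\in\cS$ simultaneously. By \eqref{eq:stable}, a normalized element of $V$ whose variance in such a state is $o(n)$ must be within $o(1)$ of $\pm H$. The order $n$ cannot be improved in general, because $\EE_0\Var_\psi(A)\le n$ by \eqref{eq:torus}. Example \ref{ex:scar} will show that exceptional eigenstates do occur.

Theorem \ref{thm:main} is the combination of Theorem \ref{thm:high}, with $\nu=1$, and Theorem \ref{thm:low}. Each says more in its own range of temperatures.

\subsection{The Middle of the Spectrum}
We need a small ball inequality for several extensive observables, which are not required to commute.

\begin{lemma}\label{lem:ball}
Fix a finite dimensional subspace $\cU\subset\cL$. There is $\beta_0>0$ such that, for all $|\beta|\le\beta_0$, all $\eta\ge n^{-1/6}$ and every subspace $\cE\subset\cU$ of dimension $r\ge1$,
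\[
\PP_\beta\big(\|B\psi\|\le\eta\sqrt n\,|B|\ \text{ for all }B\in\cE\big)\le C\eta^r .
\]
\end{lemma}

\begin{thm}\label{thm:high}
Let Assumption \ref{as:2} hold and fix an integer $\nu\ge1$. There is $\beta_0>0$ such that, for all $|\beta|\le\beta_0$ and $g>0$,
\[
\PP_\beta\big(\gamma(\psi)\le g\big)\le C\big(g+n^{-2/3}\big)^\nu .
\]
\end{thm}

\subsection{Finite Temperatures}
At a phase transition, the variance of an extensive observable can be much larger than $n$. This does not happen for time derivatives.

\begin{lemma}\label{lem:sum}
Fix $B\in\cL$. Then $\EE_\beta\|(\cD B)\psi\|^2\le Cn$ for all real $\beta$.
\end{lemma}

Away from $\beta=0$ we control the gap through a double commutator. Define
\[
\kappa(\psi)=\min_{A\in\cS}\frac1n\big|\av{\{\cD A,A\}}_\psi\big| .
\]

\begin{thm}\label{thm:low}
Let Assumption \ref{as:1} hold and fix $0<\beta_0\le\beta_1<\infty$. For all $\beta_0\le|\beta|\le\beta_1$ and $g>0$,
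\[
\PP_\beta(\kappa<c)\le Ce^{-cn},\qquad
\PP_\beta(\gamma\le g)\le C(g+e^{-cn}),\qquad
\PP_\beta(\gamma<c/n)\le Ce^{-cn}.
\]
\end{thm}

By Example \ref{ex:fail}, Assumption \ref{as:1} is also necessary for these conclusions to hold in every eigenbasis.

The results transfer to energy windows. For an interval $I$ that meets the spectrum, the uniform distribution on $\{\psi_k:E_k\in I\}$ has density at most $e^{|\beta||I|}/\PP_\beta(E\in I)$ with respect to $\PP_\beta$, where $E$ is the energy of $\psi$. Theorem \ref{thm:low}, and Theorem \ref{thm:high} with $\beta=0$ and large $\nu$, therefore give the following.

\begin{corollary}\label{cor:window}
(a) Let Assumption \ref{as:1} hold and fix $\beta\ne0$. If $|I_n|=o(n)$ and $\PP_\beta(E\in I_n)=e^{-o(n)}$, then $\kappa\ge c$ and $\gamma\ge c/n$ for all but an exponentially small fraction of the basis vectors with energy in $I_n$.

\noindent(b) Let Assumption \ref{as:2} hold and fix $s,\delta>0$. If $I_n$ contains at least $n^{-s}2^n$ eigenvalues, counted with multiplicity, then $\gamma\ge n^{-\delta}$ for all but a fraction $O(n^{-s})$ of the corresponding basis vectors.
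\end{corollary}

\subsection{Verification of the Assumptions}
Let $\ell$ be a linear functional on $\R^d$ that is injective on $\Z^d$. The first and last sites of a string are the points of its support at which $\ell$ is smallest and largest. Its \emph{width} is the difference between these two values of $\ell$.

\begin{thm}\label{thm:generic}
Suppose that for some $v\in\Z^d$ with $w=\ell(v)>0$, the model $V$ contains $\overline{\sigma^b_0\sigma^b_v}$ for $b=1,2,3$, and no $P_a$ has width greater than $w$.

\noindent(a) Assumption \ref{as:2} holds whenever the terms of width $w$ in $H$ add up to
\begin{equation}\label{eq:h}
h=\sum_{b=1}^3J_b\,\overline{\sigma^b_0\sigma^b_v},\qquad J_1,J_2,J_3\text{ distinct and nonzero.}
\end{equation}
(b) Assumption \ref{as:2} holds for almost every $\theta$ on the unit sphere.
\end{thm}

\section{A Two-Step Estimation Procedure}\label{sec:est}
We are given an even number $N$ of copies of $\psi$. Neither its energy nor $\beta$ is known.

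\subsection{The Measurements}
In each copy, every qubit $x$ is measured along an independent uniformly random axis $b_x\in\{1,2,3\}$, with outcome $s_x=\pm1$. Put $y^b_x=3s_x1_{\{b_x=b\}}$. For a string $P$, let $\widehat P$ be the number obtained by replacing each factor $\sigma^b_x$ with $y^b_x$. Extend this linearly to all operators, with $\widehat I=1$. Then $\EE[\widehat B\mid\psi]=\av B_\psi$. For $A,B\in\cL$ set
\[
R(A,B)=\frac1n\Big(\widehat A\,\widehat B-\widehat{A\circ B}\Big),\qquad A\circ B=\tfrac12(AB+BA).
\]
Since $\widehat P\widehat Q=\widehat{PQ}$ for strings with disjoint supports, only the $O(n)$ overlapping pairs contribute to $R$. Hence, for fixed $A$ and $B$, $R(A,B)$ is bounded by a constant, and
\begin{equation}\label{eq:second}
\EE[\widehat A\,\widehat B\mid\psi]=\operatorname{Re}\av{AB}_\psi+n\,\EE[R(A,B)\mid\psi].
\end{equation}

\subsection{The Moment Conditions and the Estimator}
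We use two systems of linear equations for $\theta$. The first is $K\theta=0$, where $K$ is the $m^2\times m$ matrix
\[
K_{(ab),e}=\frac1n\av{\{A_e,\{A_a,A_b\}\}}_\psi .
\]
These are the constraints of \cite{BAL}, with the brackets $\{A_a,A_b\}$ as test observables. Let $\widehat K$ be obtained by replacing each expectation $\av B_\psi$ in $K$ with the average of $\widehat B$ over the $N$ copies.

The second system is $\Gamma\theta=0$. Group the copies in pairs and mark the second copy of a pair with a prime. Let $\widehat\Gamma_{ab}$ be the average over the pairs of
\begin{equation}\label{eq:Xi}
\Xi_{ab}=\frac{(\widehat A_a-\widehat A_a')(\widehat A_b-\widehat A_b')}{2n}-R(A_a,A_b).
\end{equation}
By \eqref{eq:second}, $\EE[\Xi_{ab}\mid\psi]=\Gamma_{ab}$. Write $s_2(\cdot)$ for the second smallest singular value. The estimator $\hat\theta$ is defined as follows.

\medskip
\noindent\emph{Step 1.} If $s_2(\widehat K)\ge n^{-1/2}$, return a unit vector $u$ that minimizes $|\widehat Ku|$.

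\noindent\emph{Step 2.} Otherwise, return a unit vector $u$ that minimizes $|\widehat\Gamma u|$.

\medskip
\noindent For a fixed model, the two matrices are computed in $O(nN)$ arithmetic operations, and their size does not depend on $n$.

\begin{remark}
At $\beta=0$, Jensen's inequality and \eqref{eq:torus} give $\EE_0\|K\|^2\le C/n$. The first system thus degenerates in the middle of the spectrum, which is the reason for Step 2. In that regime a single copy carries no information at all, since its state averaged over $\psi$ is $2^{-n}I$ for every $H$.
\end{remark}

\section{Rates of Convergence}\label{sec:rates}
From now on $\PP_\beta$ and $\EE_\beta$ include the randomness of the measurements. For a unit vector $u$, let $\Delta(u)=\min(|u-\theta|,|u+\theta|)$. This is at most $\sqrt2$ times the sine of the angle between $u$ and $\theta$. Denote by $\hat\theta_1$ and $\hat\theta_2$ the minimizers in Steps 1 and 2, whether or not they are returned.

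\begin{lemma}\label{lem:step1}
We have $s_2(\widehat K)\Delta(\hat\theta_1)\le\sqrt2\,|\widehat K\theta|$, and $\EE_\beta|\widehat K\theta|^2\le C/(nN)$ for all real $\beta$.
\end{lemma}
\begin{proof}
The first inequality follows by expanding $\theta$ in right singular vectors of $\widehat K$, one of which is $\hat\theta_1$. The entry $(\widehat K\theta)_{(ab)}$ is the sample mean of $\widehat{\cD B}/n$ with $B=\{A_a,A_b\}$. Given $\psi$, its terms are independent and have mean $\av{\cD B}_\psi/n=0$. By \eqref{eq:second}, their variance is at most $(\|(\cD B)\psi\|^2+Cn)/n^2$. Now apply Lemma \ref{lem:sum}.
\end{proof}

\begin{thm}\label{thm:fast}
Let Assumption \ref{as:1} hold and fix $0<\beta_0\le\beta_1<\infty$. For $\beta_0\le|\beta|\le\beta_1$ and $\varepsilon>0$,
\[
\PP_\beta\big(\Delta(\hat\theta)>\varepsilon\big)\le C\Big(\frac1{nN\varepsilon^2}+e^{-cN}+e^{-cn}\Big).
\]
\end{thm}
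\begin{proof}
If $A=\sum_bu_bA_b\in\cS$, then
\[
\frac1n\av{\{\cD A,A\}}_\psi=-\sum_{a,b}\theta_au_b\,(Ku)_{(ab)} .
\]
By the Cauchy--Schwarz inequality, $|Ku|\ge\kappa(\psi)$ for every unit vector $u\perp\theta$. Hence $s_2(K)\ge\kappa(\psi)$. Theorem \ref{thm:low} gives $c_0>0$ such that $s_2(K)\ge c_0$ except with probability $Ce^{-cn}$. Given $\psi$, each entry of $\widehat K$ is a mean of $N$ independent variables bounded by a constant. Hoeffding's inequality gives $\|\widehat K-K\|\le c_0/2$ except with probability $Ce^{-cN}$. Outside these two events, $s_2(\widehat K)\ge c_0/2\ge n^{-1/2}$, so $\hat\theta=\hat\theta_1$. Lemma \ref{lem:step1} and Markov's inequality finish the proof.
\end{proof}

At a finite temperature, a bounded number of copies therefore gives an error of order $n^{-1/2}$. The next theorem also covers infinite temperature.

\begin{thm}\label{thm:all}
Let Assumption \ref{as:2} hold and fix $\beta_1<\infty$. For $|\beta|\le\beta_1$ and $0<\varepsilon\le1$,
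\[
\PP_\beta\big(\Delta(\hat\theta)>\varepsilon\big)\le C\Big(\frac1{\varepsilon\sqrt N}+n^{-4/3}\Big).
\]
\end{thm}
\begin{proof}
We may assume $N\varepsilon^2\ge1$. By Theorem \ref{thm:fast}, it is enough to treat $|\beta|\le\beta_0$ for a small $\beta_0>0$ of our choice. If Step 1 returns the estimate, then $\Delta(\hat\theta)\le\sqrt{2n}\,|\widehat K\theta|$. By Lemma \ref{lem:step1}, the right side exceeds $\varepsilon$ with probability at most $C/(N\varepsilon^2)$. It remains to bound the error of $\hat\theta_2$.

We first show that $\EE_\beta\Xi_{ab}^2\le C$. Averaged over $\psi$, the outcomes from one copy are distributed as those from the Gibbs state. Attach to each site a copy of $\mathbb C^3$ in its maximally mixed state, and let $\Pi^1,\Pi^2,\Pi^3$ be its coordinate projections. The enlarged state is the Gibbs state of $H\otimes I$. In it, the commuting operators $3\sigma^b_x\otimes\Pi^b_x$ have the joint distribution of the $y^b_x$. So $\widehat A_a$ is distributed as the sum of the translates of a fixed local Hermitian operator. The moment bound \eqref{eq:moments} of the appendix, with local dimension six, shows that its fourth central moment is at most $Cn^2$ if $\beta_0$ is small. The claim follows from \eqref{eq:Xi}.

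The pairs of copies are independent given $\psi$, so $e=\|\widehat\Gamma-\Gamma\|$ satisfies $\EE_\beta e^2\le C/N$. Since $\Gamma\theta=0$,
\[
\gamma\,\Delta(\hat\theta_2)/\sqrt2\le|\Gamma\hat\theta_2|\le|\widehat\Gamma\hat\theta_2|+e\le|\widehat\Gamma\theta|+e\le2e .
\]
Theorem \ref{thm:high} with $\nu=2$ gives, for every $g>0$,
\[
\PP_\beta\big(\Delta(\hat\theta_2)>\varepsilon\big)\le C(g+n^{-2/3})^2+\frac C{N\varepsilon^2g^2}.
\]
Take $g=(N\varepsilon^2)^{-1/4}$.
\end{proof}

\section{Examples}\label{sec:ex}
In this section, $\ell$ has positive, rationally independent coefficients, of which the first is the largest.

\begin{example}
Let $V$ consist of all translation invariant traceless Hamiltonians whose terms fit in a cube with $R\ge2$ sites per side. Theorem \ref{thm:generic} applies with $v=(R-1,\dots,R-1)$. It also applies, with $v=(1,0,\dots,0)$, to the model of all fields and nearest neighbor couplings, for which $m=3+9d$. In both cases, Theorems \ref{thm:main} and \ref{thm:all} hold for almost every Hamiltonian in the model.
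\end{example}

\begin{example}\label{ex:xyz}
In the nearest neighbor model, let $H$ be the XYZ Hamiltonian on $\Z^d$ with distinct nonzero couplings $J_1,J_2,J_3$ and an arbitrary uniform field. Theorem \ref{thm:generic} (a) applies. This includes the integrable XYZ chain in zero field.
\end{example}

\begin{example}\label{ex:scar}
Take $d=1$ and $J_1<J_2<J_3$ in Example \ref{ex:xyz}. The quadratic form $\sum_b(J_b-J_2)t_b^2$ vanishes on a plane containing the second axis. After a rotation of the spin axes, the coupling therefore becomes
\[
J_2(\sigma^1_0\sigma^1_1+\sigma^2_0\sigma^2_1)+J'\sigma^3_0\sigma^3_1+J''(\sigma^1_0\sigma^3_1+\sigma^3_0\sigma^1_1).
\]
Choose the field $-2J''\sigma^1$ in the rotated axes. The state with all spins up is then an eigenvector of both $H$ and $\overline{\sigma_0^3}$, so it has $\gamma=0$. Thus Theorem \ref{thm:main} cannot be extended to all eigenstates under Assumption \ref{as:2}.
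\end{example}

\section{Conclusions}\label{sec:con}
We have shown that one typical eigenstate determines a translation invariant local Hamiltonian up to scale, with a stability constant independent of the volume. This holds for almost every Hamiltonian of a given range, in every dimension and at every nonzero temperature. At finite temperatures the Hamiltonian can be read from expectation values. In the middle of the spectrum it can still be read from fluctuations. A single estimator handles both cases with a number of copies that does not grow with the system.

Some questions are not addressed. Several of our constants come from compactness, and we do not control them as $|\beta|\to\infty$, so ground states are not covered. We do not claim that Assumption \ref{as:2} is necessary at $\beta=0$. Finally, the number of parameters is fixed in our arguments, and disordered systems, where it grows with $n$, remain open.

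\appendix
\section{Proofs}
We begin with a standard high temperature estimate. Let each site carry a space of fixed finite dimension, and let $\tau$ be the normalized trace on $\Lambda$. For an operator $b$ supported in a fixed cube $Q$, write $b_\Lambda=\sum_{x\in\Lambda}b_x$.

\begin{lemma}\label{lem:cluster}
There is $\epsilon>0$, independent of $L$, such that for $\|b\|,\|b'\|,\|b''\|<\epsilon$,
\[
\tau\big(e^{b_\Lambda}e^{b'_\Lambda}e^{b''_\Lambda}\big)=\exp\big(n\Phi_n(b,b',b'')\big),
\]
where $\Phi_n$ is holomorphic, $\Phi_n(0)=0$ and $|\Phi_n|\le1$.
\end{lemma}
\begin{proof}
For $X\subset\Lambda$, let $F(X)$ be the product of the three exponentials with all sums restricted to $x\in X$. Put $f(X)=\sum_{Y\subset X}(-1)^{|X\setminus Y|}F(Y)$, so that $F(\Lambda)=\sum_Xf(X)$. The operator $f(X)$ collects the terms of the power series of $F(X)$ in which every $x\in X$ occurs. Comparison with the scalar series gives $\|f(X)\|\le(e^{3\epsilon}-1)^{|X|}$.

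Call distinct sites $x,y$ adjacent if $x+Q$ and $y+Q$ meet. This graph has bounded degree, and $\tau(f(X))$ factors over the connected components of $X$. So $\tau(F(\Lambda))$ is the partition function of a gas of connected sets with weights $\tau(f(X))$, in which two sets are incompatible if they meet or are adjacent. The number of connected sets of size $s$ that contain a given site is at most $C^s$. For small $\epsilon$ we therefore have
\[
\sum_{Y\text{ incompatible with }X}|\tau(f(Y))|\,e^{|Y|}\le|X|
\]
for every connected $X$. Under this condition, the theorem of \cite{KP} states that the partition function is the exponential of its absolutely convergent cluster series, and that the clusters incompatible with $X$ contribute at most $|X|$ in total absolute value. Each cluster is incompatible with one of the $n$ singletons, and each term of the series is holomorphic. This proves the lemma.
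\end{proof}

By Cauchy's estimates, the derivatives of $\Phi_n$ of any fixed order are bounded uniformly in $n$ when the arguments have norm at most $\epsilon/2$. Take $b_\Lambda=-\beta H$ with $|\beta|\le\beta_0$ and $\beta_0$ small. If $B$ is the sum of the translates of a fixed local Hermitian operator, each cumulant of $B$ in the Gibbs state is $n$ times a derivative of $\Phi_n$, and so is $O(n)$. Therefore
\begin{equation}\label{eq:moments}
\av{(B-\av B_\beta)^{2\nu}}_\beta\le Cn^\nu,\qquad|\beta|\le\beta_0 .
\end{equation}

\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:ball}}:
For $B\in\cU$, the Gibbs variance $\Var_\beta(B)/n$ is a second derivative of $\Phi_n$. It equals $|B|^2$ at $\beta=0$, and it differs from this value by at most $C|\beta||B|^2$. Decreasing $\beta_0$, we obtain $\Var_\beta(B)\ge n|B|^2/2$.

For $B_1,B_2\in\cU$ of norm at most $n^{1/6}$, consider
\[
f(t)=\log\av{e^{-itB_1/\sqrt n}\,e^{itB_2/\sqrt n}}_\beta,\qquad0\le t\le1,
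\]
with the logarithm given by Lemma \ref{lem:cluster}. Then $f(0)=0$, $f'(0)$ is purely imaginary, and $\operatorname{Re}f''(0)=-\Var_\beta(B_1-B_2)/n$. Also $|f'''|\le Cn(n^{-1/3})^3=C$. Taylor's formula gives
\begin{equation}\label{eq:char}
\big|\av{e^{-iB_1/\sqrt n}\,e^{iB_2/\sqrt n}}_\beta\big|\le Ce^{-|B_1-B_2|^2/4}.
\end{equation}

Let $G$ be the average of $e^{iB/\sqrt n}$ over the ball $\{B\in\cE:|B|\le1/\eta\}$. This ball has volume of order $\eta^{-r}$, so averaging \eqref{eq:char} over $B_1$ and $B_2$ yields
\[
\EE_\beta\|G\psi\|^2=\av{G^*G}_\beta\le C\eta^r .
\]
On the event in the lemma, $\|B\psi\|^2\le n$ for every $B$ in the ball. Since $\cos t\ge1-t^2/2$, we then have $\|G\psi\|\ge\operatorname{Re}\av G_\psi\ge1/2$. Markov's inequality completes the proof. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:high}}:
It suffices to prove $\PP_\beta(\gamma\le g)\le Cg^\nu$ for $n^{-2/3}\le g\le1$. Set
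\[
r=3m+4\nu,\qquad\cU=\cD V+\dots+\cD^{4r}V,\qquad M(\psi)=\max_{B\in\cU,\,|B|=1}\frac{\|B\psi\|}{\sqrt n}.
\]

\noindent Step 1: We bound $M$. Elements of $\cU$ are commutators with $H$, so they have Gibbs mean zero. If $(B_i)$ is an orthonormal basis of $\cU$, then $nM^2\le\sum_i\|B_i\psi\|^2$. Jensen's inequality gives $\|B_i\psi\|^{2\nu}\le\av{B_i^{2\nu}}_\psi$. By \eqref{eq:moments}, $\EE_\beta M^{2\nu}\le C$, and hence
\begin{equation}\label{eq:M}
\PP_\beta(M>g^{-1/2})\le Cg^\nu .
\end{equation}

\noindent Step 2: Suppose that $\gamma(\psi)\le g$ and $M(\psi)\le g^{-1/2}$, and let $E$ be the energy of $\psi$. There is $A\in\cS$ such that $\xi=(A-\av A_\psi)\psi$ satisfies $\|\xi\|^2\le gn$. By induction,
\[
(\cD^jA)\psi=i^j(H-E)^j\xi,\qquad j\ge1 .
\]
In particular, $\|(H-E)^{4r}\xi\|\le C\sqrt{n/g}$. For $1\le j\le r$, put $s=j/(4r)\le1/4$. H\"older's inequality for the spectral measure of $\xi$ gives
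\[
\|(\cD^jA)\psi\|\le\|\xi\|^{1-s}\,\|(H-E)^{4r}\xi\|^s\le C\sqrt n\,g^{1/2-s}\le C\sqrt n\,g^{1/4}.
\]
Fix in advance a $g^{3/4}$-net $\mathcal N\subset\cS$ with at most $Cg^{-3m/4}$ points. Choose $A'\in\mathcal N$ with $|A-A'|\le g^{3/4}$. Then $\|(\cD^j(A-A'))\psi\|\le Cg^{3/4}M\sqrt n$, and therefore
\begin{equation}\label{eq:net}
\|(\cD^jA')\psi\|\le C\sqrt n\,g^{1/4},\qquad1\le j\le r.
\end{equation}

\noindent Step 3: By Assumption \ref{as:2}, the space $\cE(A')$ spanned by $\cD A',\dots,\cD^rA'$ has dimension $r$. By compactness of $\cS$,
\[
\Big|\sum_{j=1}^rt_j\cD^jA'\Big|\ge c\sum_{j=1}^r|t_j|\qquad\text{for all }A'\in\cS,\ t\in\R^r.
\]
Thus \eqref{eq:net} implies $\|B\psi\|\le\eta\sqrt n|B|$ for all $B\in\cE(A')$, where $\eta=C_1g^{1/4}$ with a constant $C_1\ge1$. Since $\eta\ge n^{-1/6}$, Lemma \ref{lem:ball} applies to each $A'\in\mathcal N$. A union bound gives
\[
\PP_\beta(\gamma\le g,\ M\le g^{-1/2})\le Cg^{-3m/4}g^{r/4}=Cg^\nu .
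\]
Together with \eqref{eq:M}, this proves the theorem. \qed

\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:sum}}:
The quantity to be bounded is $\av{(\cD B)^2}_\beta$. Since $\av{\cD B}_\beta=0$, the case $|\beta|\le\beta_0$ follows from \eqref{eq:moments}. Let $|\beta|\ge\beta_0$, and write $e_{kl}=|E_k-E_l|$ and $B_{kl}=\av{\psi_k,B\psi_l}$. Then
\[
\av{(\cD B)^2}_\beta=\frac12\sum_{k,l}(p_k+p_l)\,e_{kl}^2|B_{kl}|^2,\qquad
\big|\av{[B,[H,B]]}_\beta\big|=\sum_{k,l}|p_k-p_l|\,e_{kl}|B_{kl}|^2 .
\]
For $e_{kl}\ne0$ we have $p_k+p_l=|p_k-p_l|\coth(|\beta|e_{kl}/2)$. Using $\coth t\le1+1/t$ and $t^2\le(t+t^3)/2$ for $t>0$, we get
\[
\av{(\cD B)^2}_\beta\le\Big(\frac14+\frac1{|\beta|}\Big)\big|\av{[B,[H,B]]}_\beta\big|+\frac14\big|\av{[\cD B,[H,\cD B]]}_\beta\big| .
\]
Both double commutators are fixed elements of $\cL$, so their operator norms are at most $Cn$. \qed

\bigskip
For Theorem \ref{thm:low} we pass to the infinite lattice. If $\omega$ is a translation invariant state of the quasi-local algebra, write $\omega[\overline b]=\omega(b)$. We use the following facts from \citet[Sections 5.3 and 6.2]{BR}.
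\begin{itemize}
\item[(F1)] For $A\in\cL$, the derivation $\delta_A=i[A,\cdot]$ on local observables is closable, and its closure generates a strongly continuous automorphism group $\alpha^A$.
\item[(F2)] $n^{-1}\log Z_\beta$ converges locally uniformly to a continuous function $p(\beta)$. The mean entropy $s(\omega)$, which is the infimum over cubes $Q$ of $S(\omega|_Q)/|Q|$ with $S$ the von Neumann entropy, is upper semicontinuous. It satisfies $s(\omega)-\beta\omega[H]\le p(\beta)$. States that attain equality exist, are called equilibrium states, and are $\beta$-KMS states for $\alpha^H$.
\item[(F3)] Let $\beta\ne0$ and let $\omega$ be a $\beta$-KMS state for $\alpha^H$. Then $\omega$ is invariant under $\alpha^H$, and $\beta\,\omega(X[H,X])\ge0$ for local Hermitian $X$. Moreover, $\omega$ is not $\beta$-KMS for any other strongly continuous automorphism group. The last statement is the uniqueness of the modular group, combined with the simplicity of the quasi-local algebra.
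\end{itemize}

\begin{lemma}\label{lem:kms}
Let $\omega$ be an equilibrium state at $\beta\ne0$. If $A\in\cL$ and $\cD A\ne0$, then $\beta\,\omega[\{\cD A,A\}]>0$.
\end{lemma}
\begin{proof}
Define $q(A,B)=\beta\,\omega[\{\cD A,B\}]$ on $\cL$. This form is symmetric, because $q(A,B)-q(B,A)=\beta\,\omega[\cD\{A,B\}]=0$ by invariance. If $A=\overline a$ and $X=\sum_{x\in Q}a_x$, then (F3) gives
\[
\beta\,\omega([X,[H,X]])=2\beta\,\omega(X[H,X])\ge0 .
\]
Dividing by $|Q|$ and letting the cube $Q$ grow, we find $q(A,A)\ge0$.

Suppose that $q(A,A)=0$, and put $J=\cD A$. By the Cauchy--Schwarz inequality, $\omega[\{J,B\}]=0$ for all $B\in\cL$. Thus $\omega\circ\delta_J$ vanishes on local observables, and by (F1), $\omega$ is invariant under $\alpha^J$. For each $s$, it is therefore also $\beta$-KMS for the group $t\mapsto\alpha^J_{-s}\alpha^H_t\alpha^J_s$. By (F3), $\alpha^J$ and $\alpha^H$ commute.

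For local $b$ it follows that $\delta_J\alpha^H_t(b)=\alpha^H_t(\delta_Jb)$. Differentiating at $t=0$ and using that the generator $\delta_J$ is closed, we get $\delta_J\delta_Hb=\delta_H\delta_Jb$. So $\{H,J\}$ commutes with all local observables. A nonzero element of $\cL$ cannot have this property: some single-site Pauli matrix anticommutes with one of its strings, and multiplication by that matrix keeps distinct strings distinct. Hence $\cD^2A=0$, and $|\cD A|^2=-(A,\cD^2A)=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:low}}:
By (F2), the pairs $(\beta,\omega)$ with $\beta_0\le|\beta|\le\beta_1$ and $\omega$ an equilibrium state at $\beta$ form a compact set. Lemma \ref{lem:kms} and Assumption \ref{as:1} give $c_0>0$ such that, for all these pairs,
\begin{equation}\label{eq:3c}
\sgn(\beta)\,\omega[\{\cD A,A\}]\ge3c_0,\qquad A\in\cS .
\end{equation}

\noindent Step 1: Fix $A\in\cS$, and let $T$ be the set of indices $k$ with $|\av{\{\cD A,A\}}_{\psi_k}|\le2c_0n$. We claim that $\PP_\beta(T)\le e^{-cn}$ for large $L$, uniformly in $\beta$ and in the eigenbasis. If not, there is a sequence of tori, eigenbases and inverse temperatures $\beta_n\to\beta$ in the given range, along which $n\to\infty$ and $\log\PP_{\beta_n}(T)=o(n)$. The density matrix
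\[
\rho_n=\frac1{\PP_{\beta_n}(T)}\sum_{k\in T}p_k\,\psi_k\psi_k^*
\]
satisfies
\[
S(\rho_n)-\beta_n\tr(\rho_nH)=\log Z_{\beta_n}+\log\PP_{\beta_n}(T)=np(\beta)+o(n).
\]
Let $\bar\rho_n$ be the average of $\rho_n$ over the translations of the torus. Averaging does not decrease entropy and does not change expectations of elements of $\cL$. Along a subsequence, all finite marginals of $\bar\rho_n$ converge to those of a translation invariant state $\omega$. For a fixed cube $Q$, subadditivity of entropy gives $S(\bar\rho_n)/n\le S(\bar\rho_n|_Q)/|Q|+o(1)$. Consequently $s(\omega)-\beta\omega[H]\ge p(\beta)$, so $\omega$ is an equilibrium state. But $|\omega[\{\cD A,A\}]|\le2c_0$ by the definition of $T$, which contradicts \eqref{eq:3c}.

The function $A\mapsto\av{\{\cD A,A\}}_\psi/n$ is Lipschitz on $\cS$, uniformly in $\psi$ and $n$. Applying the claim to the points of a fixed finite net of $\cS$, we obtain $\PP_\beta(\kappa<c_0)\le Ce^{-cn}$.

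\smallskip
\noindent Step 2: Put $W=\max_{A\in\cS}\|(\cD A)\psi\|^2/n$. For $A\in\cS$, the uncertainty inequality gives
\[
n^2\kappa^2\le\av{\{\cD A,A\}}_\psi^2\le4\,\|(\cD A)\psi\|^2\Var_\psi(A).
\]
Hence $4W\gamma\ge\kappa^2$. We have $W\le Cn$ by \eqref{eq:torus}, and $\EE_\beta W\le C$ by Lemma \ref{lem:sum} applied to $A_1,\dots,A_m$. The first bound shows that $\gamma\ge c/n$ whenever $\kappa\ge c_0$. The second shows that
\[
\PP_\beta(\gamma\le g,\ \kappa\ge c_0)\le\PP_\beta\big(W\ge c_0^2/(4g)\big)\le Cg .
\]
Together with Step 1, this proves all three assertions. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:generic}}:
Let $\cL_u$ be the span of the $\overline P$ with $P$ of width $u$. The width of a nonzero $A\in\cL$ is the largest $u$ for which $A$ has a nonzero component in $\cL_u$, and that component is the \emph{top part} of $A$.

\smallskip
\noindent Step 1: We describe the top part of a bracket. Strings that do not commute have a common site, so every string in $\{\cL_u,\cL_{u'}\}$ has width at most $u+u'$. If $u,u'>0$, this width is reached only when the common site is the last site of one string and the first site of the other. For strings of positive width, define
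\[
\overline P*\overline Q=\overline{i[P,Q']},
\]
where $Q'$ is the translate of $Q$ whose first site is the last site of $P$, and extend bilinearly. For $X\in\cL_u$ and $Y\in\cL_{u'}$, the component of $\{X,Y\}$ in $\cL_{u+u'}$ is then $X*Y-Y*X$. The product $*$ is associative by the Jacobi identity, since the two outer strings in a triple product have disjoint supports.

Suppose that $H$ has the top part $h$ of \eqref{eq:h}, and that $A$ has top part $X\in\cL_u$ with $u>0$. By induction, $\cD^jA$ contains no string of width greater than $u+jw$, and its component of that width is
\begin{equation}\label{eq:top}
\sum_{i=0}^j(-1)^i\binom ji\,h^{*(j-i)}*X*h^{*i},
\end{equation}
where factors $h^{*0}$ are omitted.

\smallskip
\noindent Step 2: We show that if $0<u\le w$ and \eqref{eq:top} vanishes for some $j\ge1$, then $X\in\R h$. Vanishing of \eqref{eq:top} implies
\begin{equation}\label{eq:div}
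X*h^{*j}=h*Y\qquad\text{for some }Y\in\cL_{u+(j-1)w}.
\end{equation}
Identify each element of $\cL$ with the local operator obtained by putting the first site of every string at the origin. Write $h^{*j}=\sum_b\sigma^b_0\otimes T^{(j)}_b$. The three operators $T^{(j)}_b$ are linearly independent. For $j=1$ they are $J_b\sigma^b_v$. For the inductive step, note that
\[
\sum_bt_bT^{(j+1)}_b=\sum_{e=1}^3i\Big[\sum_bt_bJ_b\sigma^b_v,\ \sigma^e_v\Big]\otimes\big(T^{(j)}_e\big)_v .
\]
If this vanishes, then $\sum_bt_bJ_b\sigma^b$ commutes with all three Pauli matrices, so $t=0$.

Since $\ell$ is injective on $\Z^d$, all strings of $X$ have the same last site $z$, and $\ell(z)=u$. With $Y=\sum_e\sigma^e_0\otimes Y_e$, equation \eqref{eq:div} reads
\begin{equation}\label{eq:tensor}
\sum_bi[X,\sigma^b_z]\otimes\big(T^{(j)}_b\big)_z=\sum_ei[h,\sigma^e_v]\otimes(Y_e)_v .
\end{equation}
The left side is nonzero, and each of its strings acts nontrivially at $z$. The right side acts trivially at every site $x$ with $0<\ell(x)<w$. Hence $u=w$ and $z=v$.

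Now apply to \eqref{eq:tensor} linear functionals dual to the three operators $(T^{(j)}_b)_v$. This shows that for every $t\in\R^3$ there is $t'\in\R^3$ with $[X,t\cdot\sigma_v]=[h,t'\cdot\sigma_v]$. Write $X=\sum_PP\otimes(x_P\cdot\sigma_v)$, where $P$ runs over strings on the sites with $0\le\ell<w$ and $x_P\in\R^3$. If $P$ is not one of $\sigma^1_0,\sigma^2_0,\sigma^3_0$, then $x_P\times t=0$ for all $t$, so $x_P=0$. Let $F$ be the linear map of $\R^3$ that sends $J_b$ times the $b$-th unit vector to $x_{\sigma^b_0}$. The remaining equations say that
\[
(Fy)\times t=y\times t'\qquad\text{for all }y\in\R^3 .
\]
Taking the scalar product with $y$ gives $(y\times Fy)\cdot t=0$ for all $y$ and $t$. So every nonzero vector is an eigenvector of $F$. Therefore $F$ is a scalar, and $X\in\R h$.

\smallskip
\noindent Step 3: We prove (a) by showing that
\begin{equation}\label{eq:grow}
\cD^jA\text{ is nonzero and has width at least }jw,\qquad A\in V\setminus\R H,\quad j\ge1 .
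\end{equation}
Subtracting a multiple of $H$ from $A$ does not change $\cD^jA$. We may thus assume that the component of $A$ in $\cL_w$ is orthogonal to $h$, so that the top part of $A$ is not in $\R h$. If $A$ has positive width, Steps 1 and 2 give \eqref{eq:grow}. Otherwise $A=\overline{a\cdot\sigma_0}$ with $a\ne0$. Then $\cD A$ has no string wider than $w$, and its component in $\cL_w$ is
\[
\{h,A\}=2\sum_{b,e,f}\epsilon_{bef}\,a_f\,(J_b-J_e)\,\overline{\sigma^b_0\sigma^e_v},
\]
where $\epsilon_{bef}$ is the Levi-Civita symbol. This is nonzero and orthogonal to $h$, so Steps 1 and 2 apply to $\cD A$ and again give \eqref{eq:grow}.

A linear relation among $A,\cD A,\cD^2A,\dots$ would confine the whole sequence to a finite dimensional space. Its widths would then be bounded, contrary to \eqref{eq:grow}.

\smallskip
\noindent Step 4: For (b), let $\theta$ range over $\R^m$. For $j\ge1$, let $G_j(\theta)$ be the linear map on $V$ that sends $A$ to the part of $\cD^jA$ made of strings of width at least $jw$. Its matrix entries are homogeneous polynomials in $\theta$, and $G_j(\theta)H=0$. By \eqref{eq:grow}, it has rank $m-1$ when $H=h$. Some minor of order $m-1$ is therefore a nonzero homogeneous polynomial. It follows that, for almost every $\theta$ on the sphere, $\ker G_j(\theta)=\R H$ for all $j$ at once. For these $\theta$, \eqref{eq:grow} holds, and hence so does Assumption \ref{as:2}. \qed

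\begin{thebibliography}{99}\small

\bibitem[Anshu et~al.(2021)]{AAKS}
Anshu, A., S.~Arunachalam, T.~Kuwahara, and M.~Soleimanifar (2021). Sample-efficient learning of interacting quantum systems. \emph{Nature Physics} 17, 931--935.

\bibitem[Bairey et~al.(2019)]{BAL}
Bairey, E., I.~Arad, and N.~H. Lindner (2019). Learning a local Hamiltonian from local measurements. \emph{Physical Review Letters} 122, 020504.

\bibitem[Bakshi et~al.(2024)]{BLMT}
Bakshi, A., A.~Liu, A.~Moitra, and E.~Tang (2024). Learning quantum Hamiltonians at any temperature in polynomial time. In \emph{Proceedings of the 56th ACM Symposium on Theory of Computing}.

\bibitem[Bergamaschi(2026)]{Berg}
Bergamaschi, T. (2026). The stationarity test: a framework for learning quantum many-body systems from their thermal states. arXiv:2610.01074.

\bibitem[Biroli et~al.(2010)]{BKL}
Biroli, G., C.~Kollath, and A.~M. L\"auchli (2010). Effect of rare fluctuations on the thermalization of isolated quantum systems. \emph{Physical Review Letters} 105, 250401.

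\bibitem[Bratteli and Robinson(1997)]{BR}
Bratteli, O. and D.~W. Robinson (1997). \emph{Operator Algebras and Quantum Statistical Mechanics 2} (2nd ed.). Springer.

\bibitem[Cedillo Vayson de Pradenne et~al.(2026)]{CCH}
Cedillo Vayson de Pradenne, C., J.~Cotler, and H.-Y. Huang (2026). Learning Hamiltonians at long times. arXiv:2606.05690.

\bibitem[Chen et~al.(2025)]{CAN}
Chen, C.-F., A.~Anshu, and Q.~T. Nguyen (2025). Learning quantum Gibbs states locally and efficiently. arXiv:2504.02706.

\bibitem[Chertkov and Clark(2018)]{CC}
Chertkov, E. and B.~K. Clark (2018). Computational inverse method for constructing spaces of quantum models from wave functions. \emph{Physical Review X} 8, 031029.

\bibitem[Garrison and Grover(2018)]{GG}
Garrison, J.~R. and T.~Grover (2018). Does a single eigenstate encode the full Hamiltonian? \emph{Physical Review X} 8, 021026.

\bibitem[Gjonbalaj et~al.(2026)]{GKYC}
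Gjonbalaj, N.~O., C.~Kokail, S.~F. Yelin, and S.~Choi (2026). Unified probe of quantum chaos and ergodicity from Hamiltonian learning. arXiv:2603.04486.

\bibitem[Greiter et~al.(2018)]{GST}
Greiter, M., V.~Schnells, and R.~Thomale (2018). Method to identify parent Hamiltonians for trial states. \emph{Physical Review B} 98, 081113.

\bibitem[Hansen and Scheinkman(1995)]{HS}
Hansen, L.~P. and J.~A. Scheinkman (1995). Back to the future: generating moment implications for continuous-time Markov processes. \emph{Econometrica} 63, 767--804.

\bibitem[Harris(1967)]{Harris}
Harris, A.~B. (1967). Bounds for certain thermodynamic averages. \emph{Journal of Mathematical Physics} 8, 1044--1045.

\bibitem[Hokkyo(2025)]{Hok}
Hokkyo, A. (2025). Rigorous test for quantum integrability and nonintegrability. arXiv:2501.18400.

\bibitem[Huang et~al.(2020)]{HKP}
Huang, H.-Y., R.~Kueng, and J.~Preskill (2020). Predicting many properties of a quantum system from very few measurements. \emph{Nature Physics} 16, 1050--1057.

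\bibitem[Kliczkowski et~al.(2026)]{KPH}
Kliczkowski, M., J.~Paw{\l}owski, and M.~Haque (2026). Information in many-body eigenstates: a question of learnability. arXiv:2605.03043.

\bibitem[Koteck\'y and Preiss(1986)]{KP}
Koteck\'y, R. and D.~Preiss (1986). Cluster expansion for abstract polymer models. \emph{Communications in Mathematical Physics} 103, 491--498.

\bibitem[Mori(2016)]{Mori}
Mori, T. (2016). Weak eigenstate thermalization with large deviation bound. arXiv:1609.09776.

\bibitem[Neto\v{c}n\'y and Redig(2004)]{NR}
Neto\v{c}n\'y, K. and F.~Redig (2004). Large deviations for quantum spin systems. \emph{Journal of Statistical Physics} 117, 521--547.

\bibitem[Qi and Ranard(2019)]{QR}
Qi, X.-L. and D.~Ranard (2019). Determining a local Hamiltonian from a single eigenstate. \emph{Quantum} 3, 159.

\bibitem[Shiraishi(2019)]{Shi}
Shiraishi, N. (2019). Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field. \emph{Europhysics Letters} 128, 17002.

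\bibitem[Wang et~al.(2026)]{WYC}
Wang, B., Q.~Ye, and C.-F. Chen (2026). Efficient learning of quantum interactions from thermal metastable states. arXiv:2610.01538.

\bibitem[Wild and Alhambra(2023)]{WA}
Wild, D.~S. and \'A.~M. Alhambra (2023). Classical simulation of short-time quantum dynamics. \emph{PRX Quantum} 4, 020340.

\end{thebibliography}
\end{document}
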